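\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\grad}{grad}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf The instanton condition on almost Calabi-Yau with torsion\\[5pt] 6-manifolds: a classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine all almost Calabi-Yau with torsion (ACYT) 6-manifolds whose torsion connection is an $SU(3)$-instanton and whose torsion is not parallel. Nothing is assumed about the Lee form, the Nijenhuis tensor or compactness. Every such space is complex and is locally the product of $\bC$ with a hyper-Hermitian 4-manifold. The latter is either one of four explicit conformally flat spaces or comes from a non-constant harmonic function on a domain of the round 3-sphere. Up to scale and coverings, exactly one of these spaces is complete, namely the product of $\bC$ with $\big(\bC^2,|dz|^2/(1+|z|^2)\big)$.

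\medskip

Keywords: torsion connection, Strominger-Bismut connection, $SU(3)$-instanton, parallel torsion

\medskip

AMS MSC2020: 53C55, 53C29, 53C07, 53C26
\end{abstract}

\tableofcontents

\section{Introduction}

A supersymmetric background of the heterotic string carries a spinor which is parallel for a metric connection $\nabla$ whose torsion $T$ is a 3-form \cite{Str,Hull}. In dimension six such a spinor amounts to an $SU(3)$-structure $(g,J,\Psi)$ preserved by $\nabla$. One then calls $(M,g,J,\Psi)$ an \emph{almost Calabi-Yau with torsion} (ACYT) 6-manifold and $\nabla$ its \emph{torsion connection}. This connection is determined by $(g,J)$ \cite{FI}. When $J$ is integrable, $\nabla$ is the Strominger-Bismut connection and $M$ is called a CYT space.

The Hull-Strominger system implies the equations of motion when the connection on the tangent bundle used in the anomaly cancellation is an instanton \cite{I1}. In dimension six this means that its curvature is a primitive $(1,1)$-form. If $\nabla T=0$, then the curvature of $\nabla$ is symmetric in its two pairs of arguments, so $\nabla$ itself is an $SU(3)$-instanton. Spaces with parallel torsion have been studied extensively, see \cite{AFS,Sch,ZZ1,ZZ2}.

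Ivanov and Ugarte \cite{IU} proved the converse under additional hypotheses. They showed that the instanton condition implies $\nabla T=0$ if the Nijenhuis tensor has constant norm and the Lee form $\theta$ is $\nabla$-parallel \cite[Theorem~1.1]{IU}, and also if $M$ is compact and $\delta\theta=0$ \cite[Theorem~1.3]{IU}. Analogues for $G_2$, $Spin(7)$ and $SU(4)$-structures, again under conditions on the Lee form or on $dT$, were obtained in \cite{IPU,I8}.

The aim of this paper is to settle the six-dimensional problem with no additional hypothesis. The answer involves two families of Hermitian surfaces. The first consists of the domains
\begin{equation}\label{famQ}
M_Q=\{z\in\bC^2: Q(z)>0\},\qquad g=\lambda\,\frac{|dz|^2}{Q},\qquad
Q\in\{\,1+|z|^2,\ \ 1-|z|^2,\ \ |z|^2-1,\ \ \mathrm{Re}\,z_1\,\},
\end{equation}
where $\lambda>0$ is a constant. For the second, let $\gamma_1,\gamma_2,\gamma_3$ be left-invariant 1-forms on $S^3=SU(2)$ with $d\gamma_i=-\gamma_j\wedge\gamma_k$ for cyclic $(i,j,k)$, and let $h=\sum\gamma_i^2$ be the round metric. Take a positive harmonic function $V$ on a domain $O\subset S^3$ and a 1-form $\alpha_0$ on $O$ with $d\alpha_0=-*_hdV$. The metric and the K\"ahler form of $M_V=\bR\times O$ are
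\begin{equation}\label{famV}
g=Vh+V^{-1}\alpha^2,\qquad F=\alpha\wedge\gamma_1+V\gamma_2\wedge\gamma_3,\qquad \alpha=dx_0+\alpha_0 .
\end{equation}

\begin{thrm}\label{main}
Let $(M,g,J,\Psi)$ be a connected ACYT 6-manifold.

The torsion connection is an $SU(3)$-instanton if and only if one of the following mutually exclusive conditions holds.
\begin{enumerate}
\item[a)] The torsion is parallel, $\nabla T=0$.
\item[b)] $J$ is integrable and $(M,g,J)$ is locally isomorphic to $\bC\times M_Q$ for one of the spaces \eqref{famQ}.
\item[c)] $J$ is integrable, the set $\{\theta\ne0\}$ is dense, and on this set $(M,g,J)$ is locally isomorphic to spaces $\bC\times M_V$ with $V$ non-constant.
\end{enumerate}
\end{thrm}

The family c) is infinite-dimensional. Nevertheless, completeness leaves a single exception.

\begin{thrm}\label{mainc}
Let $(M,g,J,\Psi)$ be a complete connected ACYT 6-manifold.

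The torsion connection is an $SU(3)$-instanton if and only if either $\nabla T=0$ or, after a constant rescaling, the universal cover of $M$ is holomorphically isometric to
\[
\bC\times\Big(\bC^2,\ \frac{|dz|^2}{1+|z|^2}\Big).
\]
\end{thrm}

The next corollary contains both theorems of \cite{IU} quoted above.

\begin{cor}\label{cor1}
On a connected ACYT 6-manifold the torsion connection is an $SU(3)$-instanton if and only if $\nabla T=0$, provided that any one of the following holds:
\begin{enumerate}
\item[i)] $J$ is not integrable;
\item[ii)] the restricted holonomy group of $\nabla$ fixes no non-zero vector;
\item[iii)] $|\theta|$ is constant on some non-empty open set;
\item[iv)] $d\theta=0$ and $\delta\theta$ vanishes at some point;
\item[v)] $M$ is complete and $\delta\theta\le0$ at some point;
\item[vi)] $M$ is complete and has finite volume.
\end{enumerate}
\end{cor}

The spaces in Theorem~\ref{main} c) have $\delta\theta=0$. Hence a co-closed Lee form alone does not force parallel torsion, and by Theorem~\ref{mainc} neither does completeness alone. We also obtain

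\begin{cor}\label{cor2}
The curvature of the torsion connection of a connected ACYT 6-manifold is symmetric in its two pairs of arguments exactly in cases a) and b) of Theorem~\ref{main}.
\end{cor}

The metrics \eqref{famV} are the elliptic monopoles of Papadopoulos \cite{Pap}, see also \cite{CTV,GT}. He showed that the $U(2)$-invariant ones with non-constant $V$ are singular, and he expected the same for the others. Proposition~\ref{liouv} below proves a statement of this kind. The metrics \eqref{famQ} are obtained by a conformal change of a hyperk\"ahler metric, a construction which goes back to \cite{CHS}.

Our starting point is taken from \cite{IU}: the $(2,1)$-part of the torsion is parallel in the $(1,0)$-directions, and so it obeys a Bochner formula. We show that this holds without their hypotheses. In the complex case the torsion defines a Lie bracket on $T^{1,0}M$, and we work in frames adapted to the Lee vector field, as Zhao and Zheng \cite{ZZ1} do for parallel torsion. The main new ingredient is the identity \eqref{key}, which involves the determinant $a$ of the adjoint action of the normalized Lee vector field. If $a\not\equiv0$, its integrability condition leads to parallel torsion. If $a\equiv0$, it provides a first integral, and the Bochner formula then splits off a flat factor.

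\begin{conv}
Manifolds are smooth and connected, and vectors are identified with 1-forms by the metric. Tensors are extended complex linearly and $\la x,y\ra=g(x,\bar y)$. Repeated indices are summed. Unless stated otherwise, $i,j,k,l$ run from $1$ to $3$ and $c,d$ from $1$ to $2$.
\end{conv}

\section{Preliminaries}

\subsection{Curvature identities for skew-symmetric torsion}

The formulas in this subsection can be found in \cite{FI,I,IU}. Let $\nabla=\nabla^g+\frac12T$, where $T$ is a 3-form. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. Writing $\mathfrak S$ for the cyclic sum over $X,Y,Z$, consider the 4-forms
\[
\sigma(X,Y,Z,W)=\mathfrak S\,g(T(X,Y),T(Z,W)),\qquad
d^\nabla T(X,Y,Z,W)=\mathfrak S\,(\nabla_XT)(Y,Z,W)-(\nabla_WT)(X,Y,Z).
\]
The first Bianchi identity is
\begin{equation}\label{bi}
\begin{split}
\mathfrak S\,R(X,Y,Z,W)&=\sigma(X,Y,Z,W)+\mathfrak S\,(\nabla_XT)(Y,Z,W)\\
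&=(\sigma+d^\nabla T)(X,Y,Z,W)+(\nabla_WT)(X,Y,Z).
\end{split}
\end{equation}
It implies
\begin{multline}\label{pair}
2R(X,Y,Z,W)-2R(Z,W,X,Y)\\
=(\nabla_XT)(Y,Z,W)-(\nabla_YT)(X,Z,W)-(\nabla_ZT)(X,Y,W)+(\nabla_WT)(X,Y,Z).
\end{multline}
Both sides of \eqref{pair} vanish exactly when $\nabla T$ is a 4-form \cite[Lemma~3.4]{I}. Second covariant derivatives satisfy the Ricci identity
\begin{equation}\label{ric}
\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)-\nabla_{T(X,Y)}.
\end{equation}

\subsection{ACYT 6-manifolds in a unitary frame}

Let $(M,g,J,\Psi)$ be an ACYT 6-manifold, so that $\nabla$ preserves $g$, $J$ and the non-zero $(3,0)$-form $\Psi$. Let $E_1,E_2,E_3$ be a local unitary frame of $T^{1,0}M$. Indices $i$ and $\bar i$ stand for $E_i$ and $\bar E_i$. Expressions like $\nabla_i\nabla_{\bar j}$ denote second covariant derivatives, and $\nabla'$ is the $(1,0)$-part of $\nabla$. Since the holonomy lies in $SU(3)$,
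\begin{equation}\label{hol}
R(X,Y,E_i,E_j)=0,\qquad R(X,Y,E_k,\bar E_k)=0 .
\end{equation}
The connection $\nabla$ is an \emph{$SU(3)$-instanton} if
\begin{equation}\label{ins}
R(E_i,E_j)=0,\qquad R(E_k,\bar E_k)=0 .
\end{equation}

The torsion is determined by a complex function $\nu$ and a skew-symmetric product $C$ on $T^{1,0}M$:
\[
T^{3,0}=\nu\Psi,\qquad C(E_i,E_j)=C_{ij}^kE_k,\qquad C_{ij}^k=T(E_i,E_j,\bar E_k).
\]
The Nijenhuis tensor is $N=4(T^{3,0}+T^{0,3})$ \cite{FI}, so $J$ is integrable exactly when $\nu=0$. We set
\[
|C|^2=\sum_{i<j}|C(E_i,E_j)|^2,\qquad \eta_i=C^k_{ik},\qquad \xi=\overline{\eta_i}\,E_i,\qquad u=|\xi|^2 .
\]
Thus $\eta=\la\cdot,\xi\ra$ is a $(1,0)$-form. In terms of a real orthonormal frame the Lee form is $\theta(X)=-\frac12\sum_a T(JX,e_a,Je_a)$, which gives
\[
\theta=-(\eta+\bar\eta),\qquad |\theta|^2=2u .
\]

\section{The Nijenhuis tensor and the non-complex case}

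The next lemma was proved for compact $M$ in \cite[Theorem~4.4]{IS}, and the equation $\partial\nu=0$ is contained in \cite[Lemma~4.3]{IS}. See \cite{Nagy} for $\nabla N$, and for curvature of type $(1,1)$, in arbitrary dimension.

\begin{lemma}\label{nij}
On every ACYT 6-manifold $\nu$ is constant, that is, $\nabla N=0$.
\end{lemma}

\begin{proof}
Evaluate \eqref{bi} on four vectors of type $(1,0)$. The left-hand side vanishes by \eqref{hol}, and there are no $(4,0)$-forms. Hence $\partial\nu=0$. Now \eqref{ric} applied to $\nu$ gives $T(E_i,E_j,E_k)\bar E_k(\nu)=0$, that is, $\nu\,\bar\partial\nu=0$. Therefore $d(\nu^2)=0$.
\end{proof}

\begin{prop}\label{nonint}
If $\nabla$ is an $SU(3)$-instanton, then $\nabla'C=0$ and $\sigma^{3,1}=0$. If, moreover, $J$ is not integrable, then $\nabla T=0$.
\end{prop}

\begin{proof}
By \eqref{hol} and \eqref{ins}, the left-hand side of \eqref{bi} vanishes when three of the four arguments have type $(1,0)$. The choice $(E_i,E_j,E_k,\bar E_l)$ and Lemma~\ref{nij} give $(\sigma+d^\nabla T)^{3,1}=0$. The choice $(E_i,E_j,\bar E_l,E_k)$ then gives $\nabla_kC_{ij}^l=0$. Consequently $(d^\nabla T)^{3,1}=0$, and so $\sigma^{3,1}=0$.

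Applying \eqref{ric} to $C$ and using $\nabla'C=0$ and \eqref{ins}, we get $T(E_i,E_j,E_k)\nabla_{\bar k}C=0$. If the constant $\nu$ is not zero, it follows that $\nabla C=0$, and hence $\nabla T=0$.
\end{proof}

\section{The instanton condition in the complex case}\label{cx}

Throughout this section $J$ is integrable and $\nabla$ is an $SU(3)$-instanton. Then
\begin{equation}\label{tor}
T(E_i,E_j)=C(E_i,E_j),\qquad T(E_i,\bar E_j)=\overline{C^i_{jk}}\,E_k-C^j_{ik}\bar E_k,\qquad T(E_k,\bar E_k)=\bar\xi-\xi .
\end{equation}
The equation $\sigma^{3,1}=0$ is the Jacobi identity for $C$. Since $\eta(x)=\tr C(x,\cdot)$, it follows that
\begin{equation}\label{etaC}
\eta(C(x,y))=0 .
\end{equation}
From $\nabla'C=0$ we get $\nabla'\eta=0$, or equivalently $\nabla_{\bar l}\,\xi=0$. Together with \eqref{etaC} this gives $\partial\eta=0$. Equation \eqref{etaC} also shows that $T(x,\bar\xi)$ has type $(1,0)$ whenever $x$ does, and that $T(\xi,\bar\xi)=0$. Thus $[x,\bar\xi]$ has type $(1,0)$, which means that $\xi$ is a holomorphic vector field, and $[\xi,\bar\xi]=0$.

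\subsection{The divergence of the torsion}

Let $\Xi$ be a tensor field with $\nabla'\Xi=0$. By \eqref{ric}, \eqref{tor} and \eqref{ins},
\begin{equation}\label{comm}
\nabla_i\nabla_{\bar j}\Xi=R(E_i,\bar E_j)\Xi+C^j_{ik}\nabla_{\bar k}\Xi,\qquad \nabla_l\nabla_{\bar l}\Xi=-\nabla_{\bar\xi}\Xi .
\end{equation}
Since $\bar E_l|\Xi|^2=\la\nabla_{\bar l}\Xi,\Xi\ra$, we obtain the Bochner formula
\begin{equation}\label{boch}
(\nabla_l\nabla_{\bar l}+\bar\xi)\,|\Xi|^2=\sum_l|\nabla_{\bar l}\Xi|^2 .
\end{equation}
In particular, \emph{$\nabla T=0$ as soon as $|C|$ is constant}.

Define an endomorphism $H$ of $T^{1,0}M$ and a function $f$ by
\[
Hx=\nabla_x\xi,\qquad f=\tr H .
\]
Then $(\nabla_{\bar l}\eta)(x)=\la x,HE_l\ra$.

\begin{prop}\label{basic}
The function $f$ is real, $\delta\theta=2f$, and
\begin{gather}
(\nabla_{\bar l}C)(E_l,x)=Hx,\label{div}\\
\sum_{i<j}\overline{C^l_{ij}}\,(\nabla_{\bar l}C)(E_i,E_j)=-H\xi,\label{div2}\\
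\partial u=\eta\circ H,\qquad \partial f=-\eta\circ(H+H^*).\label{df}
\end{gather}
\end{prop}

\begin{proof}
Evaluated on $(E_i,\bar E_j,E_k,\bar E_l)$, the identity \eqref{bi} reads
\begin{equation}\label{b22}
R_{i\bar jk\bar l}-R_{k\bar ji\bar l}=\sigma_{i\bar jk\bar l}-\nabla_{\bar j}C^l_{ik}+\overline{\nabla_{\bar k}C^i_{jl}}-\overline{\nabla_{\bar i}C^k_{jl}} .
\end{equation}
Introduce the endomorphisms $Y^l_i=\nabla_{\bar k}C^l_{ki}$, $P^l_i=R_{i\bar kk\bar l}$ and $\Sigma^l_i=\sigma_{i\bar kk\bar l}$. The last one is Hermitian. Contract \eqref{b22} first over $j=k$ and then over $l=k$. By \eqref{ins} and \eqref{hol}, the results are
\[
P=\Sigma+Y+Y^*+H,\qquad P^*=\Sigma+H^*+Y^*+H .
\]
Comparing the second equation with the adjoint of the first gives $Y=H$, which is \eqref{div}. Its trace is $\nabla_{\bar k}\eta_k=f$, that is, $\bar f=f$. Hence $\delta\theta=2f$.

By \eqref{ric} and \eqref{ins},
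\[
\nabla_{\bar j}Y^k_j=\tfrac12(\nabla_{\bar j}\nabla_{\bar i}-\nabla_{\bar i}\nabla_{\bar j})C^k_{ij}=\tfrac12\overline{C^l_{ij}}\,\nabla_{\bar l}C^k_{ij}.
\]
The conjugate of \eqref{comm} for $\Xi=\eta$ gives $\nabla_{\bar j}H^k_j=-(H\xi)^k$. This proves \eqref{div2}.

The first formula in \eqref{df} follows from $u=\eta(\xi)$. For the second, differentiate \eqref{etaC} to get $C^j_{ik}\nabla_{\bar k}\eta_j=\eta(YE_i)$. Then \eqref{comm} yields
\[
E_i(f)=\nabla_i\nabla_{\bar j}\eta_j=-\eta(PE_i)+\eta(YE_i)=-\eta\big((\Sigma+H+H^*)E_i\big).
\]
It remains to see that $\eta(\Sigma E_i)=\sigma(E_i,\bar E_k,E_k,\bar\xi)$ vanishes. By \eqref{tor} and \eqref{etaC}, the three terms of this cyclic sum are
\[
-C^k_{il}\,T(E_k,\bar\xi,\bar E_l),\qquad T(E_i,\bar\xi,\xi-\bar\xi),\qquad C^l_{ik}\,T(E_l,\bar\xi,\bar E_k).
\]
The middle one is zero and the other two cancel.
\end{proof}

If $\xi\equiv0$, then $\nabla T=0$ by \cite[Corollary~1.2]{IU}. In our notation the argument is as follows. By \eqref{div}, the $(2,2)$-form $\nabla_{\bar l}C^k_{ij}-\nabla_{\bar k}C^l_{ij}$ is trace-free, so it vanishes in complex dimension three. Then \eqref{div2} says that $\bar\partial|C|^2=0$, and \eqref{boch} applies.

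\subsection{A frame adapted to the Lee form}

For the rest of Section~\ref{cx} we assume $\xi\not\equiv0$. The set $M^*=\{\xi\neq0\}$ is the complement of a proper analytic subset, so it is open, dense and connected. On $M^*$ let $\cD=\ker\eta\subset T^{1,0}M$, and let $D$ be the connection on $\cD$ obtained from $\nabla$ by orthogonal projection. We put $\tau=\sqrt u$ and use unitary frames with $E_3=\xi/\tau$.

By \eqref{etaC}, $C$ takes values in $\cD$. For $x\in\cD$ the trace of $C(x,\cdot)$ on $\cD$ is therefore $\eta(x)=0$. As $\cD$ has rank two, this forces $C(\cD,\cD)=0$. Hence $C$ is determined by
\[
A\in\mathrm{End}(\cD),\qquad Ax=C(\xi/u,x),\qquad \tr A=1 .
\]
Because $\nabla'\eta=0$, the operator $\nabla'$ preserves $\cD$ and $\nabla'(\xi/u)$ takes values in $\cD$. So $\nabla'C=0$ gives $D'A=0$. We define
\[
a=\det A,\qquad \kappa=|C|^2-u=u(|A|^2-1),\qquad \psi=-f-u .
\]
The functions $\kappa$ and $\psi$ are real, and $a$ is antiholomorphic.

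For a $2\times2$ matrix we write $\adj X=\tr X-X$. We shall use $\adj A=1-A$, $A(1-A)=a$, and the polarized Cayley-Hamilton identity
\begin{equation}\label{CH}
XA^*+A^*X=(\tr X)A^*+X+\tr(A^*X)-\tr X .
\end{equation}

Decompose $H$ as
\[
Hx=Bx+\tau^{-1}x(u)E_3\quad(x\in\cD),\qquad HE_3=b+sE_3,
\]
with $B\in\mathrm{End}(\cD)$, $b\in\cD$ and $s\in\bC$. Then $f=\tr B+s$, and \eqref{df} gives
\begin{equation}\label{dpsi}
\xi(u)=us,\qquad \xi(\psi)=u\bar s,\qquad x(\psi)=\tau\la x,b\ra\quad(x\in\cD).
\end{equation}
Put $q_l(x)=\la x,HE_l\ra$ and $X_l=\tau^{-1}D_{\bar l}(uA)$. For sections $x,y$ of $\cD$ we have $\nabla_{\bar l}x=D_{\bar l}x-\tau^{-1}q_l(x)E_3$ and $\nabla_{\bar l}E_3=-\bar E_l(\log\tau)E_3$. Differentiating $C(x,y)=0$ and $C(E_3,x)=\tau Ax$, we find
\begin{equation}\label{nC}
(\nabla_{\bar l}C)(x,y)=q_l(x)Ay-q_l(y)Ax,\qquad (\nabla_{\bar l}C)(E_3,x)=X_lx-q_l(Ax)E_3 .
\end{equation}

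\begin{lemma}
On $M^*$ we have, for $x\in\cD$,
\begin{gather}
X_3=B-A\adj(B^*),\qquad x(u)=-\tau\la Ax,b\ra,\label{e1}\\
X_cE_c=X_cA^*E_c=-b,\qquad (\tr X_c)E_c=-A^*b,\label{e2}\\
\tr(A^*B)=\tr(AA^*B)=\bar s .\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Substitute \eqref{nC} into \eqref{div}, first for $x\in\cD$ and then for $E_3$, and also into \eqref{div2}. This gives
\begin{gather*}
X_3x+(\tr B^*)Ax-AB^*x-\la Ax,b\ra E_3=Hx,\\
-X_cE_c+\tr(AB^*)E_3=HE_3,\qquad X_cA^*E_c-\tr(AA^*B^*)E_3=-HE_3 .
\end{gather*}
The components of these equations are all the assertions except the last one in \eqref{e2}. That one follows from $\tr X_c=\tau^{-1}\bar E_c(u)$ and \eqref{e1}.
\end{proof}

The classification rests on the next identity.

\begin{prop}\label{keyprop}
On $M^*$ we have
\begin{gather}
\xi(\kappa)=-u\tr\big((1-A)B\big)=-u\big(\bar\xi(a)+a(f+\bar s)\big),\label{xik}\\
\partial(\kappa+a\psi)=-\big(\bar\xi(a)+af\big)\,\eta .\label{key}
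\end{gather}
Moreover, $b=0$ wherever $a\ne0$.
\end{prop}

\begin{proof}
Since $D_{\bar l}A^*=0$, we have
\begin{equation}\label{dk}
\bar E_l(\kappa)=\tau\big(\tr(A^*X_l)-\tr X_l\big).
\end{equation}
Apply \eqref{CH} with $X=X_c$ to the vector $E_c$ and sum over $c$. By \eqref{e2} and \eqref{dk},
\[
-b-A^*b=-(A^*)^2b-b+\tau^{-1}\bar E_c(\kappa)E_c .
\]
Thus $\bar E_c(\kappa)E_c=-\tau\bar a\,b$, and by \eqref{dpsi}
\begin{equation}\label{xk}
x(\kappa)=-\tau a\la x,b\ra=-a\,x(\psi),\qquad x\in\cD .
\end{equation}

For $X=A$, \eqref{CH} reads $AA^*+A^*A=A+A^*+|A|^2-1$. With \eqref{e3} it gives $\tr(A^*AB^*)=\tr(A^*B^*)+(|A|^2-1)\tr B^*$. Hence, by \eqref{e1},
\[
\tr(A^*X_3)=\bar s+\tr(A^*AB^*)-|A|^2\tr B^*=\bar s+\tr(A^*B^*)-\tr B^* .
\]
As $\tr X_3=\tau^{-1}\bar E_3(u)=\bar s$, the conjugate of \eqref{dk} for $l=3$ is the first equality in \eqref{xik}. Next, differentiate $\det(uA)=u^2a$ along $\bar\xi$, using $D_{\bar\xi}(uA)=uX_3$:
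\[
\bar\xi(a)+2\bar sa=\tr\big((1-A)X_3\big)=\tr\big((1-A)B\big)-a(f-\bar s).
\]
This is the second equality in \eqref{xik}. Now \eqref{key} follows from \eqref{xk}, \eqref{xik}, \eqref{dpsi} and $\partial a=0$.

The function $\bar\xi(a)$ is antiholomorphic, because $\xi$ is holomorphic. Since $\partial\eta=0$, applying $\partial$ to \eqref{key} gives $a\,\partial f\wedge\eta=0$. So, where $a\neq0$, we have for all $x\in\cD$
\[
0=x(f)=-x(\psi)-x(u)=-\tau\la(1-A)x,b\ra .
\]
As $\det(1-A)=a\ne0$, this means that $b=0$.
\end{proof}

\subsection{The case of non-zero determinant}

\begin{prop}\label{nondeg}
If $a\not\equiv0$, then $\nabla T=0$.
\end{prop}

\begin{proof}
We work on $M'=\{a\ne0\}\subset M^*$, which is dense in $M$. There $b=0$. By \eqref{dpsi}, \eqref{e1} and \eqref{xk}, the real functions $u,\psi,\kappa$ are constant along $\cD\oplus\bar\cD$. Put
\[
G=B+uA .
\]
For sections $x,y$ of $\cD$, the formula $[X,Y]=\nabla_XY-\nabla_YX-T(X,Y)$ and \eqref{tor} give
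\begin{equation}\label{br}
\begin{gathered}
{[x,y]}=D_xy-D_yx,\qquad
[x,\bar y]=\overline{D_{\bar x}y}-D_{\bar y}x+u^{-1}\big(\la x,Gy\ra\xi-\la Gx,y\ra\bar\xi\big),\\
[\xi,x]=D_\xi x-Gx,\qquad [\bar\xi,x]=D_{\bar\xi}x+uA^*x .
\end{gathered}
\end{equation}
In terms of $G$, the identities \eqref{e3} and \eqref{xik} become
\begin{equation}\label{trG}
\tr(A^*G)=\bar s+u|A|^2,\qquad \tr(A^*G)-\tr(AA^*G)=ua,\qquad \xi(\kappa)=u\big(\tr(AG)-\tr G+2ua\big).
\end{equation}
The second of these shows that $G$ is nowhere zero.

If $du=d\kappa=0$ on $M'$, then $|C|^2=u+\kappa$ is constant on $M$, and $\nabla T=0$ by \eqref{boch}. Otherwise there is a connected open set $U\subset M'$ on which $du$ and $d\kappa$ have no common zero. We show in three steps that this is impossible.

\medskip
\noindent\emph{Step 1: on $U$, $G$ is Hermitian, $s$ and $\xi(\kappa)$ are real, and $a$ is a real constant.}

Let $\varphi$ be one of $u,\psi,\kappa$. Then $[x,\bar y]\varphi=0$, so $\bar\xi(\varphi)G$ is Hermitian by \eqref{br}. At a point of $U$ one of the numbers $\bar\xi(\varphi)$ is not zero. Hence $\varepsilon G=K$ is Hermitian for some $\varepsilon\in\bC$ with $|\varepsilon|=1$. As $K\neq0$, the three numbers $\varepsilon\,\xi(\varphi)$ are real. By \eqref{dpsi}, this says that $\varepsilon s$, $\varepsilon\bar s$ and $\varepsilon\,\xi(\kappa)$ are real.

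Let $\mu=\mathrm{Im}\tr(A^*K)=-\mathrm{Im}\tr(AK)$. Multiplying \eqref{trG} by $\varepsilon$ and taking imaginary parts, we get
\[
\mu=u|A|^2\,\mathrm{Im}\,\varepsilon,\qquad \mu=u\,\mathrm{Im}(\varepsilon a),\qquad \mu=2u\,\mathrm{Im}(\varepsilon a).
\]
So $\mu=0$, $\varepsilon=\pm1$ and $a$ is real. A real antiholomorphic function is constant, and Step~1 follows.

\medskip
We record some consequences. Put $t=\tr G$ and $m=\tr(AG)$. By \eqref{trG}, \eqref{xik} and \eqref{dpsi},
\begin{gather}
t=f-s+u,\qquad m=s+u+\kappa,\qquad \tr(AA^*G)=m-ua,\label{s1}\\
\xi(u)=us,\qquad \xi(f)=-2us,\qquad \xi(\kappa)=u(m-t+2ua)=-ua(f+s).\label{s2}
\end{gather}
The first equation in \eqref{e1} takes the form
\begin{equation}\label{DA}
D_{\bar\xi}A=X_3-sA=G+AG-uAA^*-(f+u)A .
\end{equation}
By \eqref{br} and $[\xi,\bar\xi]=0$, the Lie derivative of $\eta/u$ along $\xi$ vanishes. The same is then true of $d(\eta/u)$, whose value on $(x,\bar y)$ is $-u^{-1}\la Gx,y\ra$. Thus
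\[
\xi\big(u^{-1}\la Gx,y\ra\big)=u^{-1}\big(\la G[\xi,x],y\ra+\la Gx,[\bar\xi,y]\ra\big),
\]
that is, $D_\xi G=(s-G+uA)G$. Since $D_\xi A=0$ and $G^2=tG-\det G$, taking traces gives
\begin{equation}\label{s3}
\xi(t)=(s-t)t+2\det G+um,\qquad \xi(t-m)=(s-t)(t-m)+\det G+uat .
\end{equation}

\noindent\emph{Step 2: $A$ is normal on $U$.}

Suppose that $[A,A^*]\ne0$ on an open subset of $U$, and work there. Since $u,\kappa,a$ are constant along $\bar\cD$, we have $\tr X_c=\tr(A^*X_c)=\tr(AX_c)=0$. The matrices $1,A,A^*$ are linearly independent, so $X_c=\lambda_c[A,A^*]$ for some functions $\lambda_c$. The matrix $[A,A^*]$ is Hermitian, trace-free and non-zero, hence invertible. So $X_cE_c=-b=0$ forces $X_1=X_2=0$. Therefore $A$ is $D$-parallel along $\cD\oplus\bar\cD$.

The eigenvalues of $A$ are constant. Choose $E_1,E_2$ locally so that $A$ is upper triangular with a positive entry above the diagonal. After multiplying both vectors by a common phase we may assume that $\Psi(E_1,E_2,E_3)$ is constant. The matrix of $A$ depends only on $|A|^2=1+\kappa/u$. It is therefore constant along $\cD\oplus\bar\cD$ and, by Step~1, along $\zeta=\xi-\bar\xi$.

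Let $\omega$ be the connection matrix of $D$ in this frame. From $\nabla\Psi=0$ we get
\[
\tr\omega=-\la\nabla E_3,E_3\ra=(\bar\partial-\partial)\log\tau .
\]
For a real vector $Z\in\cD\oplus\bar\cD$, the matrix $\omega(Z)$ is skew-Hermitian and trace-free, and it commutes with the non-normal matrix $A$. Hence $\omega(Z)=0$. The matrix $\omega(\zeta)$ is Hermitian with trace $-s$. Now \eqref{br} reads
\[
[E_1,E_2]=0,\qquad [E_c,\bar E_d]=u^{-1}\la GE_c,E_d\ra\zeta,\qquad [\zeta,E_c]=SE_c,\quad\text{where } S=\omega(\zeta)-G-uA^* .
\]
Here $S+uA^*$ is Hermitian, so $S\ne0$, and $\tr S=-s-t-u=-f-2u$. The $\cD$-component of the Jacobi identity for $E_1,E_2,\bar E_d$ is
\[
\la GE_2,E_d\ra SE_1-\la GE_1,E_d\ra SE_2=0 .
\]
This says that $S\adj G=0$. As $S$ and $G$ are non-zero, $G$ has rank one and $S$ vanishes on $\ker G$. Finally, $[\omega(\zeta),A]=D_\zeta A=-D_{\bar\xi}A$, so \eqref{DA} gives
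\begin{equation}\label{SA}
[S,A]=-G(1+A)+2uAA^*-uA^*A+(f+u)A .
\end{equation}

At a given point pass to a unitary basis of $\cD$ in which $G=\mathrm{diag}(t,0)$, $t\neq0$, and let $A_{cd}$ be the entries of $A$. The properties of $S$ just listed show that $A_{11}$ and $A_{22}$ are real and that
\[
S=\begin{pmatrix}-f-2u&0\\ u\beta&0\end{pmatrix},\qquad \beta=A_{21}-\overline{A_{12}} .
\]
We have $\beta\ne0$, because $A$ is not Hermitian. Since $A_{11}+A_{22}=1$, the $(2,1)$-entries of $AA^*$ and $A^*A$ are $A_{21}-\beta A_{22}$ and $A_{21}-\beta A_{11}$. The $(2,1)$-entry of \eqref{SA} is thus
\[
u\beta(A_{11}-A_{22})+(f+2u)A_{21}=u\beta(A_{11}-2A_{22})+(f+2u)A_{21}.
\]
Hence $A_{22}=0$ and $m=tA_{11}=t$. This holds at every point of an open set, so the second equation in \eqref{s3} gives $uat=0$. This is a contradiction.

\medskip
\noindent\emph{Step 3: conclusion.}

Now $A$ is normal with constant eigenvalues. So $k=|A|^2-1$ is constant and $\kappa=ku$. It follows that $du$, and hence $s$, has no zero in $U$. By \eqref{CH}, $2AA^*=A+A^*+k$, and the last equation in \eqref{s1} becomes $kt=-2ua$. In particular $k\ne0$. Using \eqref{s1}, the two expressions for $\xi(\kappa)=kus$ in \eqref{s2} turn into
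\begin{equation}\label{fin}
k(k-1)s=(k+1)(k+2a)u,\qquad (k+2a)(ks-au)=0 .
\end{equation}

If the eigenvalues of $A$ are not real, they are complex conjugate, so $k=2a-1$ and $k+2a=4a-1>0$. Then \eqref{fin} gives $ks=au$ and $(2a-2)a=2a(4a-1)$. This forces $a=0$, a contradiction.

If the eigenvalues are real, then $k=-2a$, and \eqref{fin} gives $k=1$. Thus
\[
a=-\tfrac12,\qquad t=u,\qquad f=s,\qquad m=s+2u .
\]
By \eqref{s2} we have $\xi(s)=-2us$, $\xi(t)=us$ and $\xi(m)=0$. The first equation in \eqref{s3} gives $2\det G=-u(s+u)$. The second then reads $us=-s^2-\frac12us$, so $2s=-3u$ on $U$. Differentiating along $\xi$ we obtain $-4us=-3us$, which is impossible.
\end{proof}

\subsection{The case of zero determinant}

\begin{prop}\label{deg}
If $a\equiv0$, then $TM$ has a $J$-invariant, $\nabla^g$-parallel subbundle of rank two which lies in the kernel of $T$. Every point of $M$ has a neighbourhood which is a Hermitian product of an open subset of $\bC$, tangent to this subbundle, and a Hermitian surface $M^4$. The Strominger-Bismut connection of $M^4$ has restricted holonomy in $SU(2)$.
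\end{prop}

\begin{proof}
By \eqref{key}, the real function $\kappa$ is constant on $M^*$. The endomorphism $A$ is an idempotent of rank one. We first show that the line bundle $\cK=\ker A\subset\cD$ is $\nabla$-parallel. At a given point choose $E_1,E_2$ so that
\[
A=\begin{pmatrix}1&r\\0&0\end{pmatrix},\qquad r\ge0 .
\]
Then $\kappa=ur^2$, and $v=E_2-rE_1$ spans $\cK$. Put $z_l=q_l(v)$. Since $\nabla'$ preserves $\cK$, it is enough to prove
\begin{equation}\label{goal}
z_l=0,\qquad X_lv=0,\qquad l=1,2,3 .
\end{equation}

Suppose that $\kappa=0$. Then $A=A^*$ on $M^*$, so $DA=0$ and each $X_l$ is a multiple of $A$. By \eqref{e1} and \eqref{e2}, the vector $b$ and the image of $B$ lie in the image of $A$, which is orthogonal to $v$. This gives \eqref{goal}.

Suppose now that $\kappa>0$, and put $n=1+r^2$. Equation \eqref{e3} reads $B_{11}+rB_{12}=nB_{11}=\bar s$, and \eqref{xik} gives $B_{22}=rB_{21}$. Hence
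\[
Bv=0,\qquad |A^*B|^2=n^2|B_{11}|^2=|s|^2 .
\]
The matrix $A\adj(B^*)$ has rows $(z_2,-z_1)$ and $(0,0)$. It is orthogonal to $B$, because $\adj(B^*)B^*=\det B^*=0$. Therefore, by \eqref{e1},
\begin{equation}\label{X3}
|X_3|^2=|B|^2+|z_1|^2+|z_2|^2 .
\end{equation}

Differentiating $\det(uA)=0$ gives $(X_c)_{22}=r(X_c)_{21}$. By \eqref{e2}, the matrix $X_2-rX_1$ annihilates $E_2$ and is trace-free. As $r\neq0$, these facts imply $X_2=rX_1$. Again by \eqref{e2}, $X_1(E_1+rE_2)=-b$ and $\tr X_1=-\la b,E_1\ra$, which forces $(X_1)_{12}=(X_1)_{21}$. So for some $\alpha,\beta\in\bC$
\[
X_1=\begin{pmatrix}\alpha&\beta\\ \beta&r\beta\end{pmatrix},\qquad b=-(\alpha+r\beta)E_1-n\beta E_2,\qquad \bar z_3=r\alpha-\beta,\qquad X_1v=-\bar z_3E_1 .
\]
It follows that
\begin{equation}\label{X12}
|X_1|^2+|X_2|^2=n|\alpha|^2+n(n+1)|\beta|^2=|b|^2+|z_3|^2 .
\end{equation}
By \eqref{nC} we have $(\nabla_{\bar l}C)(E_1,E_2)=-z_lE_1$, and
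\begin{align*}
\sum_l|\nabla_{\bar l}C|^2&=\sum_l\big(|z_l|^2+|X_l|^2\big)+|A^*B|^2+|A^*b|^2,\\
\sum_l|\nabla_{\bar l}\eta|^2&=|H|^2=|B|^2+|b|^2+|s|^2+|A^*b|^2 .
\end{align*}
Subtract the formula \eqref{boch} for $\eta$ from the one for $C$, and use \eqref{X3} and \eqref{X12}. Since $|C|^2-|\eta|^2=\kappa$ is constant, we get
\[
0=2\big(|z_1|^2+|z_2|^2+|z_3|^2\big).
\]
So all $z_l$ vanish. Then $X_1v=X_2v=0$ and $X_3v=Bv=0$, which proves \eqref{goal}.

Next we show that in fact $\kappa=0$. Take a new unitary frame $E_0,E_1,E_2$ of $T^{1,0}M$ with $E_0\in\cK$. Then $C(E_0,\cdot)=0$, $u=|C^1_{12}|^2+|C^2_{12}|^2$ and $\kappa=|C^0_{12}|^2$. Apply \eqref{b22} with $i=1$, $k=2$, $l=0$ and $j\in\{1,2\}$. The curvature terms and the last two terms vanish, because $\cK$ is parallel. By \eqref{tor}, $T(E_2,\bar E_0)=C^0_{12}\bar E_1$, $T(E_1,\bar E_0)=-C^0_{12}\bar E_2$ and $T(\bar E_j,\bar E_0)=0$. Hence
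\[
\nabla_{\bar j}C^0_{12}=\sigma_{1\bar j2\bar0}=C^0_{12}\big(\overline{C^1_{j1}}+\overline{C^2_{j2}}\big)=\overline{\eta_j}\,C^0_{12}.
\]
Since $\nabla'C=0$, this gives $\bar E_j(\kappa)=\overline{\eta_j}\,\kappa$. But $\kappa$ is constant and $(\eta_1,\eta_2)\ne0$, so $\kappa=0$. Consequently $\cK\oplus\bar\cK$ lies in the kernel of $T$.

By \eqref{ins}, the $(0,1)$-part of $\nabla$ is a holomorphic structure on $T^{1,0}M$. The orthogonal projection onto $\cK$ is parallel, so it is a bounded holomorphic endomorphism over $M^*$. By the Riemann extension theorem it extends smoothly to $M$. By continuity, the extension defines a $\nabla$-parallel, $J$-invariant plane field in the kernel of $T$. Such a plane field is also $\nabla^g$-parallel.

Thus $M$ is locally a Riemannian product $M^2\times M^4$. For $Z$ tangent to $M^2$ we have $\nabla^g_ZJ=\nabla_ZJ=0$, so $J$ is a product as well. By uniqueness, $\nabla$ is the product of the Strominger-Bismut connections of the factors. Its Ricci form vanishes by \eqref{hol}, and hence so do the Ricci forms of both factors. So $M^2$ is flat and the restricted holonomy of $M^4$ lies in $SU(2)$.
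\end{proof}

\section{The four-dimensional factor}

\subsection{Hyper-Hermitian 4-manifolds}

We recall some standard facts, see e.g.\ \cite{GT,I}. On a Hermitian surface $dF=\theta\wedge F$, and the Strominger-Bismut connection has torsion $T=-*\theta$. In particular $\theta\lrcorner T=0$ and $\nabla\theta=\nabla^g\theta$. The restricted holonomy lies in $SU(2)$ exactly when $F=\omega_1$ extends locally to a $\nabla$-parallel triple of self-dual forms
\[
\omega_i=e^0\wedge e^i+e^j\wedge e^k,\qquad (i,j,k)\ \text{cyclic}.
\]
Here $e^0,\dots,e^3$ is an oriented orthonormal coframe, in which the unit form $e^0$ may be chosen freely. A triple of this shape is $\nabla$-parallel exactly when
\begin{equation}\label{hh}
d\omega_i=\theta\wedge\omega_i,\qquad i=1,2,3 .
\end{equation}
We then call $M^4$ \emph{hyper-Hermitian}. Differentiating \eqref{hh} shows that $d\theta$ lies in the space $\Lambda^-$ of anti-self-dual forms. Every element of $\Lambda^-$ is a multiple of an orthogonal complex structure, so it is either zero or invertible.

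\begin{lemma}\label{four}
Let $M^4$ be hyper-Hermitian. The Strominger-Bismut connection of $\bC\times M^4$ is an $SU(3)$-instanton if and only if $\theta$ is a conformal vector field on $M^4$. In this case
\begin{equation}\label{conf}
\mathcal L_\theta g=-fg\ \text{ on }M^4,\qquad df=f\theta .
\end{equation}
\end{lemma}

\begin{proof}
On $M^4$ we have $C(x,y)=\eta(x)y-\eta(y)x$. If $\nabla$ is an instanton, \eqref{div} becomes $H+H^*=f$ on $T^{1,0}M^4$. Together with $\nabla'\eta=0$ and \eqref{df}, this gives \eqref{conf}.

Conversely, let $\theta$ be conformal, so that $\nabla\theta\in\bR g\oplus\Lambda^-$. Let $R^t$ be the curvature tensor of $M^4$ with its two pairs of arguments exchanged. By \eqref{pair}, $R-R^t$ is the image of $\nabla\theta$ under an $SO(4)$-equivariant linear map into
\[
\Lambda^2(\Lambda^2)=\Lambda^2(\Lambda^+)\oplus(\Lambda^+\otimes\Lambda^-)\oplus\Lambda^2(\Lambda^-).
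\]
By Schur's lemma, $R-R^t\in\Lambda^2(\Lambda^-)$. The holonomy condition gives $R^t\in\Lambda^-\otimes\Lambda^2$, and hence $R\in\Lambda^-\otimes\Lambda^2$. Since $\Lambda^-=\mathfrak{su}(2)\subset\mathfrak{su}(3)$, this implies \eqref{ins}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
In case a) the connection is an instanton by \eqref{pair} and \eqref{hol}. In Section~\ref{ex} we check that $M_Q$ and $M_V$ are hyper-Hermitian with conformal Lee vector field. So $\nabla$ is an instanton in cases b) and c), by Lemma~\ref{four} and continuity. We also see there that $|\theta|$ is non-constant in both cases, that $\delta\theta$ has no zero in case b), and that $\delta\theta=0$ in case c). Hence the three cases are mutually exclusive.

Conversely, let $\nabla$ be an instanton with $\nabla T\neq0$. By Proposition~\ref{nonint}, $J$ is integrable. By the remark after Proposition~\ref{basic}, $\xi\not\equiv0$. By Proposition~\ref{nondeg}, $a\equiv0$. So Proposition~\ref{deg} shows that $M$ is locally $\bC\times M^4$ with $M^4$ hyper-Hermitian, and \eqref{conf} holds. The linear equation $df=f\theta$ implies that $f$ either has no zero on $M$ or vanishes identically.

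\medskip
\noindent\emph{Case 1: $f$ has no zero.} Put $Q=1/|f|$, so that $\theta=-d\log Q$. By \eqref{hh} the forms $Q\omega_i$ are closed, so $g_0=Qg$ is a hyperk\"ahler metric on $M^4$. The vector field $\theta$ equals $-\grad_0Q$ and is conformal. Hence $\mathrm{Hess}_0Q=2c_2\,g_0$ for some function $c_2$. Since $g_0$ is Ricci-flat, the divergence of this equation is $8\,dc_2=2\,dc_2$. So $c_2$ is constant, and $R^{g_0}(X,Y)\grad_0Q=0$. As $R^{g_0}(X,Y)\in\Lambda^-$ and $dQ\ne0$ on a dense set, $g_0$ is flat.

In flat holomorphic coordinates we thus have
\begin{equation}\label{quad}
g=\frac{|dz|^2}{Q},\qquad Q=c_2|z|^2+\ell(z)+c_0,
\end{equation}
with $\ell$ real linear and $c_0$ constant. Since $|dQ|_0^2=4c_2Q+|\ell|^2-4c_0c_2$, computing $\mathcal L_\theta g$ gives
\begin{equation}\label{fQ}
f=\frac{4c_0c_2-|\ell|^2}{Q},\qquad |\theta|^2=4c_2-f .
\end{equation}
In particular $|\ell|^2\neq4c_0c_2$. A translation, a unitary map and a dilation now bring $g$ to one of the forms \eqref{famQ}. The resulting model is determined by the constant $4c_2=|\theta|^2+f$ and the sign of $f$, so it is the same at all points of $M$. This is case b).

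\medskip
\noindent\emph{Case 2: $f\equiv0$.} Now $\theta$ is a Killing field with $\nabla\theta\in\Lambda^-$. Since $\nabla\omega_i=0$, $\theta\lrcorner T=0$ and $\Lambda^-$ acts trivially on $\Lambda^+$, we have $\mathcal L_\theta\omega_i=0$. Where $\theta\ne0$, take $e^0=\theta/|\theta|$ and put
\[
V=|\theta|^{-2},\qquad \alpha=V\theta,\qquad \gamma_i=\theta\lrcorner\omega_i=|\theta|e^i .
\]
These are invariant under the flow of $\theta$, and $\alpha(\theta)=1$. Moreover
\[
g=V\textstyle\sum\gamma_i^2+V^{-1}\alpha^2,\qquad \omega_i=\alpha\wedge\gamma_i+V\gamma_j\wedge\gamma_k .
\]
Cartan's formula and \eqref{hh} give $d\gamma_i=-\theta\lrcorner(\theta\wedge\omega_i)=-\gamma_j\wedge\gamma_k$. So the local space of orbits of $\theta$ is a domain in $SU(2)$ with left-invariant coframe $\gamma_i$. Finally,
\begin{equation}\label{mono}
d\omega_i-\theta\wedge\omega_i=d\alpha\wedge\gamma_i+dV\wedge\gamma_j\wedge\gamma_k .
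\end{equation}
Hence \eqref{hh} is equivalent to $d\alpha=-*_hdV$, and in particular $V$ is harmonic. This is \eqref{famV}.

Suppose that $V$ were constant on some open set. Harmonic functions on $S^3$ are real analytic and $M^*$ is connected, so $V$ would be constant on $M^*$. Then $|C|^2=u$ would be constant, and $\nabla T=0$ by \eqref{boch}. This is excluded, so we are in case c).
\end{proof}

\subsection{Proof of Theorem~\ref{mainc}}

We use two classical results on a complete 4-manifold with $Ric^g\ge0$, where $\Delta=\tr\mathrm{Hess}$.
\begin{itemize}
\item A positive harmonic function $V$ on a ball $B(x,\varrho)$ satisfies $|d\log V|\le c/\varrho$ on $B(x,\varrho/2)$, with an absolute constant $c$ \cite{CY}.
\item The distance $r$ from a point satisfies $\Delta r\le3/r$ in the barrier sense, and the strong maximum principle holds for differential inequalities in this sense \cite{Cal}.
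\end{itemize}

\begin{prop}\label{liouv}
Let $M^4$ be a complete hyper-Hermitian manifold whose Lee vector field is Killing. Then $|\theta|$ is constant.
\end{prop}

\begin{proof}
We have $dT=-d*\theta=0$. For holonomy in $SU(n)$ and closed torsion, the Ricci tensor of $\nabla$ is $-\nabla\theta$ \cite[Theorem~10.5]{FI}, and here this is skew-symmetric. Also, $Ric^g(X,Y)$ is the symmetric part of the Ricci tensor of $\nabla$ plus $\frac14\sum_a g(T(X,e_a),T(Y,e_a))$ \cite[Section~2]{FI}. Therefore
\begin{equation}\label{ricg}
Ric^g=\tfrac12\big(|\theta|^2g-\theta\otimes\theta\big)\ge0 .
\end{equation}

Assume $\theta\not\equiv0$, and let $Z$ be the zero set of $\theta$. On $M^4\setminus Z$ the metric is locally of the form \eqref{famV} with $V=|\theta|^{-2}$, by Case~2 above. On functions pulled back from $S^3$ the Laplacian of \eqref{famV} is $V^{-1}\Delta_h$. So $V$ is a positive harmonic function on $M^4\setminus Z$. If $Z$ is empty, the gradient estimate with $\varrho\to\infty$ shows that $V$ is constant. We assume $Z\ne\emptyset$ and derive a contradiction.

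At $p\in Z$ we have $\nabla\theta=k_pI_p$, with $k_p>0$ and $I_p$ an orthogonal complex structure. So $p$ is an isolated zero, and $V\sim k_p^{-2}r_p^{-2}$ near $p$, where $r_p$ is the distance from $p$. An isometry is determined by its 1-jet at a point, so the flow of $\theta$ has minimal period $2\pi/k_p$. Hence $k_p=k$ does not depend on $p$.

Let $V_0=\inf V$ and $0<k'<k^{-2}$. The function $V-V_0-k'r_p^{-2}$ is superharmonic on $M^4\setminus Z$ in the barrier sense. It tends to $+\infty$ at each point of $Z$, and it is bounded below by $-k'r_p^{-2}$. If it were negative somewhere, it would attain a minimum, contrary to the maximum principle. Letting $k'\to k^{-2}$ and writing $\varrho(x)=\mathrm{dist}(x,Z)$, we obtain
\begin{equation}\label{low}
V(x)-V_0\ge k^{-2}\varrho(x)^{-2},\qquad x\notin Z .
\end{equation}

On the other hand, the gradient estimate gives $V\le c'V(x)$ on $B(x,\varrho(x)/2)$, with an absolute constant $c'$. Let $\gamma$ be a unit speed minimizing geodesic from $x$ to a nearest point of $Z$. The function $g(\theta,\dot\gamma)$ is constant and vanishes at the end point. So \eqref{ricg} gives
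\[
Ric^g(\dot\gamma,\dot\gamma)=\frac1{2V}\ge\frac1{2c'V(x)}
\]
on the first half of $\gamma$. The second variation argument of the Bonnet-Myers theorem now yields $(\varrho(x)/2)^2\le6\pi^2c'V(x)$. Combined with \eqref{low}, this shows that $V(V-V_0)$ is bounded below by a positive constant. That contradicts the definition of $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainc}]
The stated conditions are sufficient by Theorem~\ref{main}. Conversely, let $\nabla$ be an instanton with $\nabla T\ne0$. By Proposition~\ref{deg} and the de Rham theorem, the universal cover of $M$ is $\bC\times M^4$, with $M^4$ complete and simply connected. Proposition~\ref{liouv} excludes case c) of Theorem~\ref{main}.

In case b), $g_0=g/|f|$ is a flat K\"ahler metric on $M^4$. Let $z:M^4\to\bC^2$ be its developing map. Then \eqref{quad} holds on all of $M^4$. After normalization, $z$ is a holomorphic local isometry from $M^4$ into one of the connected spaces $M_Q$. Since $M^4$ is complete, $z$ is a covering and $M_Q$ is complete. For the last three functions in \eqref{famQ}, $Q$ vanishes to first order on a non-empty boundary, which is therefore at finite distance. Hence $Q=1+|z|^2$ and $M_Q=\bC^2$, and the covering $z$ is a holomorphic isometry.
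\end{proof}

\subsection{Proofs of Corollaries~\ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary~\ref{cor1}]
In cases b) and c) of Theorem~\ref{main}, $J$ is integrable, the restricted holonomy acts trivially on the factor $\bC$, and $|\theta|$ is not constant on any open set. This proves i), ii) and iii). In case b), $\delta\theta$ has no zero. In case c), $d\theta=2\nabla\theta\not\equiv0$. This proves iv).

On the exceptional space of Theorem~\ref{mainc} the functions $|\theta|$ and $\delta\theta$ are bounded and $\delta\theta>0$, see \eqref{cigar}. This proves v). On a complete manifold $\int\delta\theta=0$ whenever $\theta$ and $\delta\theta$ are integrable \cite{Gaf}. So the exceptional space has no quotient of finite volume, which proves vi).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Pair symmetry and \eqref{hol} imply \eqref{ins}, so Theorem~\ref{main} applies. Pair symmetry means that $\nabla T$ is a 4-form, and this holds in case a). On $\bC\times M^4$ it means that $\nabla\theta$ is a multiple of the metric of $M^4$. For conformal $\theta$ this is equivalent to $d\theta=0$, which is true in case b) and false in case c).
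\end{proof}

\section{Examples}\label{ex}

\subsection{Exact Lee form}

Let $g$ be the metric \eqref{quad} on $\{Q>0\}\subset\bC^2$, and let $\omega_i$ be the standard flat triple divided by $Q$. Then \eqref{hh} holds with $\theta=-d\log Q$. The corresponding vector field $-\grad_0Q$ is the sum of a dilation and a translation, so it is conformal. By Lemma~\ref{four}, the product with $\bC$ is a CYT space whose Strominger-Bismut connection is an $SU(3)$-instanton. For the four functions in \eqref{famQ}, formula \eqref{fQ} shows that $\delta\theta=2f$ has no zero and that $|\theta|$ is not constant on any open set. In particular $\nabla T\ne0$.

For $Q=1+|z|^2$ the metric is complete, because $\int_0^\infty(1+r^2)^{-1/2}dr=\infty$. In this case
\begin{equation}\label{cigar}
|\theta|^2=\frac{4|z|^2}{1+|z|^2},\qquad \delta\theta=\frac{8}{1+|z|^2}.
\end{equation}
The torsion vanishes at the origin. At infinity the metric approaches the cylinder $\bR\times S^3$, which is the case $Q=|z|^2$ and has parallel torsion.

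\subsection{Co-closed Lee form}

On $M_V$ put $\omega_i=\alpha\wedge\gamma_i+V\gamma_j\wedge\gamma_k$ and $\theta=\alpha/V$. Then \eqref{hh} holds by \eqref{mono}. The vector field dual to $\theta$ is $\partial/\partial x_0$, which is Killing, and $|\theta|^2=1/V$. By Lemma~\ref{four}, every non-constant positive harmonic function on a ball in $S^3$ gives a CYT space $\bC\times M_V$ whose Strominger-Bismut connection is an $SU(3)$-instanton, with $\delta\theta=0$, $dT=0$ and $\nabla T\ne0$.

Since $dT=0$, the Hull connection $\nabla^g-\frac12T$ of these spaces is an $SU(3)$-instanton as well, by the criterion in \cite{IU}. They also show that the compactness assumption in \cite[Theorem~1.3]{IU} cannot be dropped, although by Corollary~\ref{cor1} it can be weakened to completeness.

\end{document}
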